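\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\thH}{\theta_H}
\newcommand{\thL}{\theta_L}
\newcommand{\CFBH}{C^{FB}_H}
\newcommand{\CFBL}{C^{FB}_L}
\newcommand{\CaL}{C^{\alpha}_L}
\newcommand{\CbL}{C^{\beta}_L}
\newcommand{\muA}{\mu_{\alpha}}
\newcommand{\muB}{\mu_{\beta}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Contracting for Information Revisited:\\ Rent Gaps and the Investment Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal buys an experiment from a researcher who can covertly invest before privately learning his cost. For two cost types, \citet{wang2026} characterizes the optimal contract and shows that investment is induced up to a cutoff no larger than the efficient one. We give a short, self-contained proof of the full result. The cutoff can be written down directly: it is the strongest investment incentive offered by any contract that earns the principal her no-investment screening payoff. One comparison with pooling then gives the cutoff property, its bounds, and its comparative statics. We also shorten the proof that extra posteriors can be necessary, treat many types without ironing, and replace the numerical example of overinvestment with a general construction.
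\end{abstract}

\section{Introduction}\label{sec:intro}

A laboratory that expects a research contract may upgrade its equipment before it knows how expensive the study will be. Its sponsor sees neither the upgrade nor the eventual cost. The rent promised to an efficient laboratory then has two jobs: it must elicit a truthful cost report, and it must pay for the upgrade.

\citet{wang2026} solves this problem when the good being purchased is an experiment. The main result concerns two cost types and is stated in Lemmas~3--5 and Propositions~1--6 of that paper. It says that each type's experiment solves an information-design problem with at most one cost constraint, and that the inefficient type acquires no more than first-best information. Investment is induced up to a cutoff, which never exceeds the efficient threshold. The result also measures the shortfall and shows how the cutoff moves with the type distributions.

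We prove all of this under the same assumptions (Propositions~\ref{prop:contract}--\ref{prop:cs}). The proof is simpler in three respects.

First, we define the cutoff by a single maximization. The original proof obtains its existence from semicontinuity and concavity of two value functions, and then bounds it and compares it across environments in separate arguments. With the explicit definition, these conclusions all follow from one observation: a contract that does as well as pooling must earn at least the pooling payoff from the efficient type (Lemma~\ref{lem:pool}). Neither the inducing nor the deterring program has to be solved for this purpose.

Second, we keep the rent gap between the types as a choice variable. The investment constraint is a bound on this variable alone. Both programs are then solved at once, without splitting the feasible set into regions and comparing their values.

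Third, we obtain the Blackwell comparison for two states by moving probability mass to a first-best posterior. This replaces strong duality, a monotonicity lemma across cost multipliers, and a uniqueness lemma.

We also reprove Wang's results on extra posteriors and on many types (Propositions~7 and~9--11 there). We do not revisit the detailed solution of the worked example or the result on prior sensitivity, which already has a short proof.

\paragraph{Related literature.} The model and the conclusions are due to \citet{wang2026}, whose proof is the only earlier one we know. We invoke none of its results, but we retain several of its devices. These are the rent normalization, the use of the pooling and screening contracts as comparisons, mixing to show that a constraint binds, and merging posteriors at a contact point. The chord inequality in Proposition~\ref{prop:blackwell} and the facts about contact sets in Appendix~\ref{app:extra} also appear there.

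Hidden effort followed by two-type screening is a textbook problem when output is a scalar \citep[Chapter~7]{laffont2002}, and our use of rents as coordinates comes from that tradition. \citet{krahmer2025} studies a regulation problem in which the agent can choose any cost distribution. Screening researchers without investment, including Blackwell monotonicity for two states, is analyzed by \citet{yoder2022}. Our supporting lines come from concavification \citep{kamenica2011}. That constraints can enlarge the support of an optimal experiment is known from \citet{letreust2019}, \citet{azrieli2021}, and \citet{doval2024}. For many types we delete unprofitable items from a menu, a familiar screening argument that we do not claim as new.

Section~\ref{sec:model} fixes notation, and Section~\ref{sec:analysis} contains the entire proof of the main result. Sections~\ref{sec:example} and~\ref{sec:ntype} treat extra posteriors and many types, with proofs in the appendix. Section~\ref{sec:conclude} reviews the role of the assumptions.

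\section{Model Setting}\label{sec:model}

\paragraph{Overview.} A principal (she) and a researcher (he) share a full-support prior $p_0$ on a finite set $\Omega$ of at least two states. She has finitely many actions, so her decision value $v:\Delta(\Omega)\to\mathbb R$ is a maximum of finitely many affine functions. An experiment is a distribution $\tau$ of posteriors with mean $p_0$, and $X$ is the set of experiments. Put
\[
  V(\tau)=\mathbb E_\tau[v],\qquad C(\tau)=\mathbb E_\tau[c],
\]
where $c$ is continuous and strictly convex and $c(p_0)=0$. The set $X$ is convex and weakly compact, and $V$ and $C$ are continuous and affine. By Jensen's inequality, $C$ is positive except at the uninformative experiment $\delta_{p_0}$, where it is zero. Let $\bar C=\max_X C$ and
\[
  W_\lambda=V-\lambda C,\qquad K(\lambda)=\max_X W_\lambda .
\]
A maximizer of $W_\lambda$ is called \emph{$\lambda$-optimal}.

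A researcher of type $\theta$ pays $\theta C(\tau)$ to run $\tau$, so his \emph{first-best} experiments are the $\theta$-optimal ones. The two types satisfy $\thL>\thH>0$, so the high type is the efficient one. Write $d=\thL-\thH$, and abbreviate $W_{\theta_i}$ and $K(\theta_i)$ to $W_i$ and $K_i$.

\paragraph{Contracts and investment.} The principal first commits to an experiment $\chi_i$ and a payment $T_i\ge0$ for each type. The rents $U_i=T_i-\theta_iC(\chi_i)$ must satisfy
\begin{equation}
  U_i\ge T_j-\theta_iC(\chi_j)\quad\text{and}\quad U_i\ge0\qquad\text{for all }i,j.
  \tag{IC, IR}\label{eq:IC}
\end{equation}
The researcher may then pay $\phi\ge0$ to raise the probability of the high type from $\alpha$ to $\beta$, where $0<\alpha<\beta<1$. Finally he learns his type and selects his item. Define the \emph{rent gap} and the scaled investment cost by
\[
  r=\frac{U_H-U_L}{d},\qquad \eta=\frac{\phi}{(\beta-\alpha)d}.
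\]
He is willing to invest when $r\ge\eta$ and to abstain when $r\le\eta$. Investment is efficient when $\phi\le\phi^{FB}:=(\beta-\alpha)(K_H-K_L)$, that is, when $\eta\le\eta_{FB}:=(K_H-K_L)/d$.

\paragraph{Principal's problem.} The principal earns $S_i=V(\chi_i)-T_i$ from type $i$. If the high type has probability $f$, she expects $\Pi_f=fS_H+(1-f)S_L$. Maximizing over contracts that satisfy \eqref{eq:IC}, define the screening benchmark $V_f=\max\Pi_f$ and the two programs
\begin{align}
  V_{NI}(\eta)&=\max\{\Pi_\alpha: r\le\eta\},\tag{P-NI}\label{eq:PNI}\\
  V_I(\eta)&=\max\{\Pi_\beta: r\ge\eta\}.\tag{P-I}\label{eq:PI}
\end{align}
An infeasible program has value $-\infty$. She induces investment when $V_I\ge V_{NI}$.

\paragraph{Standing assumptions.} Let $\mu_f=\thL+fd/(1-f)$, so that $\thH<\thL<\muA<\muB$. As in \citet{wang2026}, $K$ is differentiable at these four points. The values of $-K'$ there are denoted by $\CFBH,\CFBL,\CaL,\CbL$, and we assume $\CaL>0$.

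If $\tau$ is $\lambda$-optimal, the line $\lambda'\mapsto W_{\lambda'}(\tau)$ supports the convex function $K$ at $\lambda$ and has slope $-C(\tau)$. Optimal costs are therefore non-increasing in $\lambda$, and they equal $-K'(\lambda)$ wherever the derivative exists. Since $-\eta_{FB}$ is the slope of the chord of $K$ over $[\thH,\thL]$,
\begin{equation}
  \CbL\le\CaL\le\CFBL\le\eta_{FB}\le\CFBH.\label{eq:order}
\end{equation}

\section{Analysis}\label{sec:analysis}

\subsection{Two programs}

The reporting constraints say exactly that $C(\chi_L)\le r\le C(\chi_H)$. In particular, $U_H\ge U_L$. Lowering both payments by $U_L$ preserves every constraint and leaves $r$ unchanged, so every optimum has $U_L=0$. We may thus identify contracts with points of the compact convex set
\[
  Z=\{(\chi_H,\chi_L,r)\in X\times X\times\mathbb R:\ C(\chi_L)\le r\le C(\chi_H)\}.
\]
Payments and payoffs are
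\begin{equation}
\begin{aligned}
  T_H&=\thH C(\chi_H)+dr,&\qquad S_H&=W_H(\chi_H)-dr,\\
  T_L&=\thL C(\chi_L),& S_L&=W_L(\chi_L).
\end{aligned}\label{eq:pay}
\end{equation}
Program \eqref{eq:PNI} is always feasible, \eqref{eq:PI} is feasible exactly when $\eta\le\bar C$, and each feasible program has a solution.

By the definition of $\mu_f$,
\[
  \Pi_f=fW_H(\chi_H)+(1-f)W_{\mu_f}(\chi_L)-fd\,[r-C(\chi_L)].
\]
For $f\in\{\alpha,\beta\}$, the three terms can be maximized simultaneously on $Z$, because $C^f_L\le\CFBH$. Hence
\begin{equation}
  V_f=fK_H+(1-f)K(\mu_f),\quad\text{and every maximizer of $\Pi_f$ has } r=C^f_L.
  \label{eq:bench}
\end{equation}

\begin{lemma}[Mixing]\label{lem:mix}
Let $F$ and $q$ be affine functions on a convex set. Suppose that $F$ attains its maximum and that $q=q_0$ at every maximizer. Then every maximizer of $F$ subject to $q\le t$ has $q=\min\{t,q_0\}$, and every maximizer subject to $q\ge t$ has $q=\max\{t,q_0\}$. If $q_0$ satisfies the constraint, the constrained and unconstrained maximizers coincide.
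\end{lemma}
\begin{proof}
The last assertion is immediate. If $q_0$ violates the constraint, no feasible point is an unconstrained maximizer. A feasible point with $q\ne t$ can then be strictly improved by mixing in a small amount of an unconstrained maximizer.
\end{proof}

\begin{proposition}[Optimal contracts]\label{prop:contract}
Let $r^*=\min\{\eta,\CaL\}$ in \eqref{eq:PNI}, and let $r^*=\max\{\eta,\CbL\}$ in a feasible \eqref{eq:PI}. A contract in $Z$ solves the program if and only if $r=r^*$ and
\begin{equation}
  \chi_H\in\argmax_{C(\tau)\ge r^*}W_H(\tau),\qquad
  \chi_L\in\argmax_{C(\tau)\le r^*}W_L(\tau).\label{eq:design}
\end{equation}
Payments are given by \eqref{eq:pay}, and every solution has the following properties.
\begin{enumerate}[label=\arabic*.]
  \item \emph{(Distortions.)} $C(\chi_H)=\max\{r^*,\CFBH\}$ and $C(\chi_L)=\min\{r^*,\CFBL\}$. The experiment $\chi_H$ is first best exactly when $r^*\le\CFBH$, and $\chi_L$ is first best exactly when $r^*\ge\CFBL$.
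  \item \emph{(Effective multipliers.)} In \eqref{eq:PNI}, $\chi_L$ maximizes $W_{\muA}$ subject to $C\le\eta$. In \eqref{eq:PI} with $\eta<\CbL$, it maximizes $W_{\muB}$ subject to $C\ge\eta$. In both cases $C(\chi_L)=r^*$ and $\chi_H$ is first best.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:mix} on $Z$ with $q=r$. By \eqref{eq:bench}, every solution has $r=r^*$. Once $r$ is fixed, the two experiments enter the objective and the constraints separately, which gives \eqref{eq:design}. Part~1 is Lemma~\ref{lem:mix} on $X$ with $q=C$.

In both cases of part~2, $r^*\le\CFBL\le\CFBH$. So $\chi_H$ is first best, while $\chi_L$ has cost $r^*$ and maximizes $V$ among experiments of that cost. By Lemma~\ref{lem:mix}, the solutions of the stated $\muA$- or $\muB$-problem also have cost $r^*$. Hence $\chi_L$ is one of them.
\end{proof}

\subsection{Properties of the optimal contract}

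With two states, the low type's distortion can be expressed in the Blackwell order. Recall that $\sigma$ Blackwell-dominates $\tau$ if and only if $\mathbb E_\sigma[\psi]\ge\mathbb E_\tau[\psi]$ for every continuous convex $\psi$ \citep{blackwell1953}.

Identify beliefs with $x\in[0,1]$ and the prior with $x_0\in(0,1)$. The largest expectation of $v-\lambda c$ under a distribution with mean $x$ is concave in $x$. It is at least $v(x)-\lambda c(x)$, and it equals $K(\lambda)$ at $x_0$. Take a supporting line at $x_0$ and subtract $v-\lambda c$ from it. This gives a continuous function $h_\lambda\ge0$ such that
\begin{equation}
  K(\lambda)-W_\lambda(\tau)=\mathbb E_\tau[h_\lambda]\qquad\text{for all }\tau\in X.\label{eq:loss}
\end{equation}
Thus an experiment is $\lambda$-optimal exactly when $h_\lambda$ vanishes on its support.

\begin{proposition}[Blackwell comparison; two states]\label{prop:blackwell}
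Let $|\Omega|=2$. In any solution of either program, $\chi_L$ is Blackwell-dominated by every first-best experiment $\sigma$ of the low type.
\end{proposition}
\begin{proof}
Let $a\le x_0\le b$ be the points of $\operatorname{supp}\sigma$ nearest to $x_0$ on each side. Suppose that $\chi_L$ puts mass above $b$. Its mean is at most $b$, so it also puts mass below $b$. Take positive fractions of these two parts with combined mean $b$, and move them to $b$. The new experiment is strictly cheaper because $c$ is strictly convex. Its $W_L$-value is no lower, by \eqref{eq:loss} and $h_{\thL}(b)=0$. It therefore also solves the low type's problem in \eqref{eq:design}. This is impossible, since all solutions have the same cost. Symmetrically, $\chi_L$ puts no mass below $a$.

If $a=b$, then $\chi_L$ is uninformative and we are done. Otherwise, let $\psi$ be convex and let $L$ be the line that agrees with it at $a$ and $b$. Then $\psi\le L$ on $[a,b]$, which carries $\chi_L$, and $\psi\ge L$ on the complement of $(a,b)$, which carries $\sigma$. Hence $\mathbb E_{\chi_L}[\psi]\le L(x_0)\le\mathbb E_\sigma[\psi]$.
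\end{proof}

We return to an arbitrary finite $\Omega$ and turn to investment. The remaining results rest on the following lemma.

\begin{lemma}[Pooling]\label{lem:pool}
We have $V_\alpha\ge K_L$. If a contract $z\in Z$ satisfies $\Pi_f(z)\ge K_L$ for some $f\in(0,1)$, then $f'\mapsto\Pi_{f'}(z)$ is non-decreasing and $z$ has rent gap $r\le\eta_{FB}$.
\end{lemma}
\begin{proof}
For a $\thL$-optimal $\tau$, the pooling contract $(\tau,\tau,C(\tau))$ has $S_H=S_L=K_L$, so $V_\alpha\ge K_L$. Every contract has $S_L\le K_L$. Hence $\Pi_f(z)\ge K_L$ forces
\[
  S_L\ \le\ K_L\ \le\ S_H\ \le\ K_H-dr,
\]
which gives both conclusions.
\end{proof}

Now consider the largest rent gap at which an investing researcher can still be worth $V_\alpha$ to the principal:
\begin{equation}
  \eta_I:=\max\{r:\ z=(\chi_H,\chi_L,r)\in Z,\ \Pi_\beta(z)\ge V_\alpha\},
  \qquad \phi_I:=(\beta-\alpha)d\,\eta_I.\label{eq:cutoff}
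\end{equation}

\begin{proposition}[Investment cutoff and no overinvestment]\label{prop:cutoff}
The principal induces investment if and only if $\phi\le\phi_I$. Moreover, $\CaL\le\eta_I\le\eta_{FB}$, so $\phi_I\le\phi^{FB}$. For every $\eta\ge\CaL$, including the cutoff, $V_{NI}(\eta)=V_\alpha$.
\end{proposition}
\begin{proof}
Let $z^\alpha$ maximize $\Pi_\alpha$. Its rent gap is $\CaL$, so $V_{NI}(\eta)=V_\alpha$ for $\eta\ge\CaL$. By Lemma~\ref{lem:pool}, $\Pi_\beta(z^\alpha)\ge\Pi_\alpha(z^\alpha)=V_\alpha$. The compact set of contracts in \eqref{eq:cutoff} therefore contains $z^\alpha$, so the maximum exists and $\eta_I\ge\CaL$. Lemma~\ref{lem:pool} applies to every contract in that set, so $\eta_I\le\eta_{FB}$.

By definition, $V_I(\eta)\ge V_\alpha$ exactly when $\eta\le\eta_I$. Thus $V_I\ge V_\alpha\ge V_{NI}$ for $\eta\le\eta_I$, and $V_I<V_\alpha=V_{NI}$ for $\eta>\eta_I$.
\end{proof}

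Together with \eqref{eq:order} and Proposition~\ref{prop:contract}, this shows that the contract actually chosen always gives the high type a first-best experiment. We next measure how far the cutoff falls short of efficiency.

\begin{proposition}[Underinvestment wedge]\label{prop:wedge}
We have
\begin{equation}
  \phi^{FB}-\phi_I\ \ge\ \frac{\beta-\alpha}{\beta}\,(V_\alpha-K_L).\label{eq:wedge}
\end{equation}
Equality holds if and only if $\eta_I\ge\CFBL$, which in turn is equivalent to
\begin{equation}
  \beta K_H+(1-\beta)K_L-\beta d\,\CFBL\ge V_\alpha.\tag{R}\label{eq:R}
\end{equation}
Moreover, the conditions $\phi_I=\phi^{FB}$, $V_\alpha=K_L$, and $\CaL=\CFBH$ are equivalent.
\end{proposition}
\begin{proof}
For $\eta\in[\CaL,\eta_{FB}]$, a solution of \eqref{eq:PI} has $r=\eta$ and a first-best $\chi_H$, by Proposition~\ref{prop:contract}. Since $K_H=K_L+d\,\eta_{FB}$,
\begin{equation}
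  V_I(\eta)=K_L+\beta d\,(\eta_{FB}-\eta)-(1-\beta)\,\ell(\eta),\label{eq:VI}
\end{equation}
where $\ell(\eta):=K_L-W_L(\chi_L)\ge0$ vanishes exactly when $\eta\ge\CFBL$. Thus \eqref{eq:R} says that $V_I(\CFBL)\ge V_\alpha$, that is, $\CFBL\le\eta_I$.

Suppose that $V_I(\eta_I)>V_\alpha$. Since $V_\alpha\ge K_L$, \eqref{eq:VI} gives $\eta_I<\eta_{FB}\le C(\chi_H)$. We could then raise $r$ slightly while staying in $Z$ and keeping $\Pi_\beta\ge V_\alpha$, contrary to \eqref{eq:cutoff}. So $V_I(\eta_I)=V_\alpha$, and \eqref{eq:VI} becomes
\[
  \phi^{FB}-\phi_I=\frac{\beta-\alpha}{\beta}\,\bigl[V_\alpha-K_L+(1-\beta)\,\ell(\eta_I)\bigr].
\]
This proves \eqref{eq:wedge} and its equality case.

Finally, $\phi_I=\phi^{FB}$ implies $V_\alpha=K_L$, by \eqref{eq:wedge}. Because $\thL=\alpha\thH+(1-\alpha)\muA$, the equality $V_\alpha=K_L$ and \eqref{eq:bench} force the convex function $K$ to be affine on $[\thH,\muA]$, so $\CaL=\CFBH$. That equality in turn collapses the chain $\CaL\le\eta_I\le\eta_{FB}\le\CFBH$.
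\end{proof}

\begin{proposition}[Comparative statics]\label{prop:cs}
Across environments satisfying the standing assumptions, $\phi_I$ is strictly increasing in $\beta$ and strictly decreasing in $\alpha$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pool}, a contract with $\Pi_\beta\ge V_\alpha$ keeps this property when $\beta$ rises. So $\eta_I$ is non-decreasing in $\beta$. For $\alpha'>\alpha$, the same lemma gives $V_{\alpha'}\ge\Pi_{\alpha'}(z^\alpha)\ge V_\alpha$. So raising $\alpha$ tightens the constraint in \eqref{eq:cutoff}, and $\eta_I$ is non-increasing in $\alpha$. Since $\eta_I\ge\CaL>0$, the factor $\beta-\alpha$ makes both comparisons strict for $\phi_I$.
\end{proof}

\section{An Example: Underinvestment and Extra Posteriors}\label{sec:example}

Consider the example of \citet{wang2026}, whose decision problem comes from \citet{azrieli2021}. There are two states, $x_0=\frac12$, and
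\[
  v(x)=\max\{1-3x,\ 0,\ 3x-2\},\qquad c(x)=\ln2+x\ln x+(1-x)\ln(1-x).
\]
Let $\thH=\frac12$, $\thL=1$, $\alpha=\frac14$, and $\beta=\frac34$, so that $\muA=\frac76$ and $\muB=\frac52$.

The function $v-\lambda c$ is symmetric about the prior, so the $\lambda$-optimal experiments are those supported on its global maximizers. Its middle branch peaks at $\frac12$ with value zero. Its outer branches peak at $(1+e^{\pm3/\lambda})^{-1}$ with value
\[
  \lambda\ln\frac{e^{1/\lambda}+e^{-2/\lambda}}{2},
\]
and $K(\lambda)$ is the positive part of this expression. The expression is positive for $0<\lambda\le\frac76$, since $e^{6/7}>2$. It is negative at $\lambda=\frac52$, since $e^{2/5}<\frac32$ and $e^{-4/5}<\frac12$.

Hence $\CbL=0$. For $0<\lambda\le\frac76$, the unique optimum splits evenly between the two outer peaks, and its cost is positive and strictly decreasing in $\lambda$. The standing assumptions hold and $\CaL<\CFBH$. Proposition~\ref{prop:wedge} therefore gives $\phi_I<\phi^{FB}$: some efficient investment is not induced.

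\paragraph{Generalization.} In the example, the optimal posteriors support the extreme actions at $\muA$ and collapse to the prior at $\muB$. They cannot make this passage continuously, because an optimal posterior never sits at a kink of $v$. This obstruction yields Wang's Proposition~7, with mutual information replaced by any differentiable cost.

\begin{proposition}[Extra posteriors]\label{prop:extra}
Let $|\Omega|=2$ and let $c$ be differentiable on $(0,1)$. Suppose that:
\begin{enumerate}[label=(\roman*)]
  \item actions $a_0$ and $a_1$ are uniquely optimal at beliefs $0$ and $1$, respectively, and neither is optimal at $x_0$;
  \item some $\muA$-optimal experiment has two posteriors, with $a_0$ optimal at one and $a_1$ at the other;
  \item $\CbL=0$.
\end{enumerate}
Then, for all $\phi$ in a nonempty open interval, $V_I>V_{NI}$ and the low type's experiment has at least three posteriors in every optimal contract.
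\end{proposition}
\begin{proof}
See Appendix~\ref{app:extra}.
\end{proof}

\section{Extension: More than Two Types}\label{sec:ntype}

\subsection{Framework}

Let the types be $\theta_1>\dots>\theta_n>0$, and drop the standing assumptions on $K$. Investment changes their distribution from $g$ to $g'$, both of full support. The change is an \emph{FOSD shift} if $\sum_{i\ge k}g'_i\ge\sum_{i\ge k}g_i$ for every $k$. For a contract satisfying \eqref{eq:IC}, put
\[
  \Pi_g=\sum_ig_iS_i,\qquad B=\sum_i(g'_i-g_i)U_i.
\]
Define $V_g=\max\Pi_g$ and
\[
  V_I(\phi)=\max\{\Pi_{g'}:B\ge\phi\},\qquad
  V_{NI}(\phi)=\max\{\Pi_g:B\le\phi\},\qquad D=V_I-V_{NI}.
\]
The efficient threshold is $\phi^{FB}=\sum_i(g'_i-g_i)K_i$.

For $i<j$, the reporting constraints read
\[
  (\theta_i-\theta_j)C(\chi_i)\le U_j-U_i\le(\theta_i-\theta_j)C(\chi_j).
\]
Information costs and rents are therefore non-decreasing in the index. We again normalize $U_1=0$. The contracts then form a compact convex set, on which $B\le U_n\le\bar\phi:=(\theta_1-\theta_n)\bar C$.

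\subsection{Main results}

\begin{proposition}[Screening value and investment cutoff]\label{prop:ntype}
\mbox{}
\begin{enumerate}[label=\arabic*.]
  \item \emph{(Screening value.)} $V_g$ is convex in $g$, and every contract attaining it has $S_1\le\dots\le S_n$. Under an FOSD shift, $V_{g'}\ge V_g$.
  \item \emph{(Cutoff.)} Under an FOSD shift, $D(\phi)\ge0$ if and only if $\phi\le\phi_I$, where
  \[
    \phi_I=\max\{B(z):\Pi_{g'}(z)\ge V_g\}\ge0.
  \]
  \item \emph{(Arbitrary shifts.)} For any $g$ and $g'$, the function $D$ is non-increasing, and $\{\phi\ge0:D(\phi)\ge0\}$ is empty or a closed subinterval of $[0,\bar\phi]$ containing zero.
  \item \emph{(Cheap investment.)} Under an FOSD shift, $V_I(0)=V_{g'}$. If also $V_{g'}>V_{NI}(0)$, then $D(\phi)>0$ for all sufficiently small $\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ntype}.
\end{proof}

Wang shows by a numerical example that $\phi_I$ can exceed $\phi^{FB}$ with three types. A contract with a single informative item produces the same conclusion under mild conditions.

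\begin{proposition}[Overinvestment]\label{prop:over}
Let $n=3$. Suppose that $\delta_{p_0}$ is not $\theta_1$-optimal and that some $\theta_3$-optimal experiment is not $\theta_2$-optimal. Then there is an FOSD shift between full-support distributions for which $\phi_I>\phi^{FB}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:over}.
\end{proof}

The hypotheses hold in the binary-state, mutual-information problem of Section~\ref{sec:example} for any three types in $(0,\frac76]$. In the construction, the principal must screen types 1 and 2 if there is no investment, which holds her payoff below the first-best surplus. Investment makes type 3 nearly certain and spares her this loss, so she is willing to pay more for it than its first-best value.

\section{Concluding Remarks}\label{sec:conclude}

The investment results use very little about information. The arguments for the cutoff and for the absence of overinvestment need only compactness, the pooling contract, and the bounds $S_L\le K_L$ and $S_H\le K_H-dr$. Convexity of the set of experiments enters through Lemma~\ref{lem:mix}, which identifies the optimal rent gap and the cost of each assigned experiment. The representation of experiments by posteriors matters only for the Blackwell comparison and for counting posteriors.

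\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:extra}}\label{app:extra}
\begin{proof}
By (i), $a_0$ is optimal exactly on $[0,k_0]$ and $a_1$ exactly on $[k_1,1]$, where $0<k_0<x_0<k_1<1$. For $\lambda>0$, the function $h_\lambda\ge0$ in \eqref{eq:loss} is strictly convex on each affine piece of $v$, so it has finitely many zeros. Its slope jumps downward at $k_0$ and at $k_1$, so neither point is a zero.

\emph{Step 1: a multiplier with many optimal costs.} For $x\le x_0\le y$, let $\tau_{xy}$ be the unique experiment supported in $\{x,y\}$. It depends continuously on $(x,y)$ and equals $\delta_{x_0}$ if $x$ or $y$ equals $x_0$. For each $\lambda$, some $\tau_{xy}$ is $\lambda$-optimal: by \eqref{eq:loss}, we may take the smallest and largest support points of any optimum. Hence $[\muA,\muB]$ is the union of its subsets
\begin{align*}
  \Lambda_{\rm out}&=\{\lambda:\text{some $\tau_{xy}$ with $x\le k_0$ and $y\ge k_1$ is $\lambda$-optimal}\},\\
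  \Lambda_{\rm in}&=\{\lambda:\text{some $\tau_{xy}$ with $x\ge k_0$ or $y\le k_1$ is $\lambda$-optimal}\}.
\end{align*}
Both are closed, being projections of compact sets of triples $(\lambda,x,y)$. By (ii), $\muA\in\Lambda_{\rm out}$, and by (iii), $\muB\in\Lambda_{\rm in}$. Since an interval is connected, the two sets share a point $\lambda$.

Membership in $\Lambda_{\rm out}$ gives a $\lambda$-optimum with atoms $x<k_0$ and $y>k_1$. Membership in $\Lambda_{\rm in}$ gives one with an atom $w\in[k_0,k_1]$, so $h_\lambda(w)=0$. In the first experiment, gradually move mass from $x$ and $y$ to $w$ while preserving the mean. This preserves $\lambda$-optimality and strictly lowers cost. The resulting costs fill a nondegenerate interval, which lies in $[0,\CaL]$ because $\lambda\ge\muA$.

\emph{Step 2: the contract.} Only finitely many $\lambda$-optimal experiments have at most two posteriors, since $h_\lambda$ has finitely many zeros. Choose a nonempty open subinterval of the interval from Step~1 that avoids their costs, and let $\eta$ belong to it. Since $\eta<\CaL\le\eta_I$, \eqref{eq:bench} and \eqref{eq:cutoff} give $V_{NI}(\eta)<V_\alpha\le V_I(\eta)$.

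By (iii) and Proposition~\ref{prop:contract}, $\chi_L$ has cost $\eta$ and maximizes $V$ among experiments of that cost. One of those experiments is $\lambda$-optimal, so $\chi_L$ is $\lambda$-optimal too. By the choice of $\eta$, it has at least three posteriors.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ntype}}\label{app:ntype}
\begin{proof}
\emph{Part 1.} As a maximum of linear functions of $g$, $V_g$ is convex. Let $z^g$ attain it, and suppose that some item $j$ is more profitable than a later item. Delete every item $m>j$ with $S_m<S_j$, and let the other types keep their items.

A displaced type $m$ obtains at least $U_j\ge0$ from item $j$. He weakly prefers it to each item $i<j$, because type $j$ does, $C(\chi_j)\ge C(\chi_i)$, and $\theta_m<\theta_j$. He therefore has a best remaining item with index at least $j$. Assign him that item, which earns the principal at least $S_j>S_m$. The new contract satisfies \eqref{eq:IC} and is strictly better, a contradiction.

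Thus $S_1\le\dots\le S_n$. An FOSD shift weakly raises the mean of any non-decreasing sequence, so $V_{g'}\ge\Pi_{g'}(z^g)\ge V_g$.

\emph{Part 2.} Rents are non-decreasing, so $B\ge0$ for every contract. By part~1, $z^g$ is feasible in the problem defining $\phi_I$. Hence the maximum exists and $\phi_I\ge B(z^g)\ge0$. For $\phi\le\phi_I$, we have $V_I\ge V_g\ge V_{NI}$. For $\phi>\phi_I$, the contract $z^g$ deters investment, and $V_I<V_g=V_{NI}$.

\emph{Part 3.} Raising $\phi$ shrinks $\{B\ge\phi\}$ and enlarges $\{B\le\phi\}$. The first set is empty for $\phi>\bar\phi$. The second always contains the null contract, which has no information, no payments, and $B=0$. Hence $D$ is non-increasing and equals $-\infty$ beyond $\bar\phi$.

These feasible sets are nested and compact, so $V_I$ is left-continuous and $V_{NI}$ is right-continuous. Mixing a deterring optimum with a small amount of the null contract shows that $V_{NI}$ is also left-continuous at each $\phi>0$. So $D$ is left-continuous, and $\{D\ge0\}$ contains its supremum whenever it is nonempty.

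\emph{Part 4.} Since $B\ge0$, we have $V_I(0)=V_{g'}$. If $D(0)>0$, then $g'\ne g$. Pooling all types at an informative experiment then gives strictly increasing rents and hence $B>0$. Mixing a small amount of this contract into a maximizer of $\Pi_{g'}$ shows that $V_I$ is right-continuous at zero. So is $V_{NI}$, and therefore $D>0$ near zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:over}}\label{app:over}
\begin{proof}
Let $\tau$ be $\theta_3$-optimal with $W_2(\tau)<K_2$. Choose $\varepsilon\in(0,1)$ so small that
\[
  \kappa:=\varepsilon K_1+(1-\varepsilon)K_2>W_2(\tau).
\]
For the moment, allow zero probabilities and take $g=(\varepsilon,1-\varepsilon,0)$ and $g'=(0,0,1)$. Then $\phi^{FB}=K_3-\kappa\ge0$. Also $V_g<\kappa$: a payoff of $\kappa$ would require a first-best $\chi_1$ and $U_2=0$, whereas a first-best $\chi_1$ gives $U_2\ge(\theta_1-\theta_2)C(\chi_1)>0$.

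Choose $s$ with $\max\{V_g,W_2(\tau)\}<s<\kappa$. Let $z$ assign $\tau$ to type 3 for the payment $V(\tau)-s$, and assign no information and no payment to the other types. Type $i$ would obtain $W_i(\tau)-s$ from the informative item. This is negative for $i=1,2$, and it equals $K_3-s>0$ for $i=3$. So $z$ is feasible, and
\[
  \Pi_{g'}(z)=s>V_g,\qquad B(z)=K_3-s>\phi^{FB}.
\]
The quantities $\Pi_{g'}(z)$, $B(z)$, and $\phi^{FB}$ are continuous in $(g,g')$. So is $V_g$, since it is a maximum over a fixed compact set. Now mix both distributions with the uniform distribution, using the same small weight. This gives full support and preserves the FOSD ranking, as well as $\Pi_{g'}(z)>V_g$ and $B(z)>\phi^{FB}$. By part~2 of Proposition~\ref{prop:ntype}, $\phi_I\ge B(z)>\phi^{FB}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Azrieli(2021)]{azrieli2021}
Yaron Azrieli. Constrained versus unconstrained rational inattention. \emph{Games}, 12(1):3, 2021.

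\bibitem[Blackwell(1953)]{blackwell1953}
David Blackwell. Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24(2):265--272, 1953.

\bibitem[Doval and Skreta(2024)]{doval2024}
Laura Doval and Vasiliki Skreta. Constrained information design. \emph{Mathematics of Operations Research}, 49(1), 2024.

\bibitem[Kamenica and Gentzkow(2011)]{kamenica2011}
Emir Kamenica and Matthew Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Kr\"ahmer(2025)]{krahmer2025}
Daniel Kr\"ahmer. Optimal monopoly regulation with flexible investments. Working paper, University of Bonn, 2025.

\bibitem[Laffont and Martimort(2002)]{laffont2002}
Jean-Jacques Laffont and David Martimort. \emph{The Theory of Incentives: The Principal-Agent Model}. Princeton University Press, 2002.

\bibitem[Le~Treust and Tomala(2019)]{letreust2019}
Ma\"el Le~Treust and Tristan Tomala. Persuasion with limited communication capacity. \emph{Journal of Economic Theory}, 184:104940, 2019.

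\bibitem[Wang(2026)]{wang2026}
Han Wang. Contracting for information: Heterogeneous costs and investment opportunities. arXiv:2609.15019, 2026.

\bibitem[Yoder(2022)]{yoder2022}
Nathan Yoder. Designing incentives for heterogeneous researchers. \emph{Journal of Political Economy}, 130(8), 2022.

\end{thebibliography}

\end{document}
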